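\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Irr}{\mathsf{Irr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Partial representations via truncated translations]{Partial and global representations of finite groups\\ via truncated translations}
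\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$. D'Adderio, Hautekiet, Saracco and Vercruysse showed that the partial representations of $G$ that are global on $H$ are the modules over a groupoid algebra, decomposed this algebra into matrix algebras, and listed its irreducible modules. We give a short self-contained proof. The group acts on its subsets by truncated translations, and evaluating this action at the identity element is a unitriangular map. The groupoid isomorphism and the matrix decomposition are two readings of this one bijection.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Partial representations of groups come from the work of Exel \cite{Exe98} and of Quigg and Raeburn \cite{QR97} on $C^*$-algebras generated by partial isometries. For a finite group $G$, Dokuchaev, Exel and Piccione \cite{DEP00} identified the algebra that governs them with a groupoid algebra, and hence with a product of matrix algebras over group algebras. Irreducible partial representations were studied further in \cite{DZ04}.

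\medskip

D'Adderio, Hautekiet, Saracco and Vercruysse \cite{DHSV20} extended this theory to the partial representations of $G$ that are global on a subgroup $H$. Their main theorem, stated in \cite[Theorems 3.3, 3.9, 3.15 and 3.19]{DHSV20}, says that these are the modules over a semisimple algebra
\[
\C^H_{par}G\;\cong\;\C\Gamma_H(G)\;\cong\;\prod_{A}M_{m_A}(\C[K_A]),
\]
and that the irreducible ones are certain explicit modules $\Ind_AW$. Here $A$ runs, up to translation, over the unions of left cosets of $H$ that contain $H$, the group $K_A$ is the stabilizer of $A$, and $W$ is an irreducible representation of $K_A$.

\medskip

The purpose of this article is to prove the whole of this theorem more simply. The model is the familiar fact that an operator on $\C[G]$ commuting with right translations amounts to its value at $1$. We let $\C^H_{par}G$ act on each subspace $\C[A^{-1}]\subseteq\C[G]$ by left translations, discarding whatever leaves $A^{-1}$, and we evaluate at $1$. The resulting map is unitriangular, hence bijective. Read as a sum of arrows, it is the isomorphism with $\C\Gamma_H(G)$. Read as a list of matrix columns, it is the matrix decomposition. The only outside input is classical Wedderburn theory, in the last step. In particular, the following parts of the proof in \cite{DHSV20} are no longer needed:
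\begin{itemize}
\item the calculus of the orthogonal idempotents $P_A$ (\S2.3 there); they appear below only because the formula for the inverse isomorphism contains them;
\item the computations in the groupoid algebra that verify the defining relations and produce the inverse (Lemmas 3.7 and 3.8); we check the relations on a basis vector instead;
\item the structure theorem for connected groupoids (Proposition 3.13);
\item the representation theory of corner algebras, the change of base point, and the final count of dimensions (Appendix A, Remark 3.18 and the proof of Theorem 3.19).
\end{itemize}

\medskip

The ingredients have appeared before. For $H=\{1\}$, Lemma~\ref{lem:span} is the existence half of Exel's normal form \cite{Exe98}. Truncated translations are common in operator algebras (see \cite{BNW13}), and \cite[Remark 4.12]{DHSV20} observes, once the theory is in place, that they recover $\Ind_AW$. The sums in \eqref{eq:triangular} occur in the proof of \cite[Theorem 2.6]{DEP00}.

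The closest earlier argument is Steinberg's treatment of finite inverse semigroups \cite{Ste06}, \cite[\S4]{Ste08} (cf.\ \cite[\S5]{DHSV20}). In its language our modules are Sch\"utzenberger representations, and \eqref{eq:triangular} is his change of basis. To apply that theory to an algebra given by a presentation, one first identifies the presented semigroup and shows that it is inverse, as is done in \cite{Exe98,KL04} for $H=\{1\}$. One then needs a factorization lemma to pass to the groupoid, and a further argument to decompose its algebra. Also close is the recent proof of the matrix decomposition for $H=\{1\}$ by Alves Neto, Batista and M\'endez \cite[\S2.1]{ABM26}. They use the matrices of the same operators, check the relations entry by entry, split the algebra by central sums of the $P_A$, and construct an inverse on each block. Our contribution is to make a single evaluation map, defined directly from the presentation, do the work of all these steps.

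\medskip

Section~\ref{sec:basics} contains the definitions and a spanning set. Section~\ref{sec:truncated} introduces the evaluation map, and Section~\ref{sec:main} deduces the main theorem (Theorems~\ref{thm:groupoid} and~\ref{thm:matrix}). Section~\ref{sec:Sn} illustrates it with $\Sym_{n-1}\subset\Sym_n$, and Section~\ref{sec:comments} records what else the proof gives.

\medskip

\emph{Throughout, $G$ is a finite group with identity $1$, $H$ is a subgroup of $G$, and algebras are associative, unital and defined over $\C$, except in Section~\ref{sec:comments}.}

\section{$H$-global $G$-partial representations}\label{sec:basics}

In this section we recall the objects of \cite{DHSV20} and carry out the only computation with the defining relations that the proof requires.

\subsection{Basic definitions}\label{sec:defs}

\begin{definition}
A \emph{$G$-partial representation} is a map $\pi\colon G\to\End(V)$ such that $\pi(1)=\Id_V$ and
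\[
\pi(g)\pi(a)\pi(a^{-1})=\pi(ga)\pi(a^{-1}),\qquad \pi(b)\pi(b^{-1})\pi(g)=\pi(b)\pi(b^{-1}g)
\]
for all $a,b,g\in G$. It is \emph{$H$-global} if $\pi|_H$ is a representation of $H$. Morphisms are the linear maps that intertwine all the $\pi(g)$.
\end{definition}

\begin{definition}
The algebra $R=\C^H_{par}G$ has generators $[g]$, for $g\in G$. Writing $e_a\coloneqq[a][a^{-1}]$, its relations are
\begin{equation}\label{eq:relations}
[1]=1,\qquad [g]e_a=[ga][a^{-1}]=e_{ga}[g],\qquad e_h=1\qquad(a,g\in G,\ h\in H).
\end{equation}
\end{definition}

The two middle equalities are the two axioms above, with $b=ga$. Substituting $(gx,x^{-1})$ for $(g,a)$ in the first of them gives
\begin{equation}\label{eq:product}
[g][x]=[gx]e_{x^{-1}},\qquad\text{and in particular}\qquad [x]=[x]e_{x^{-1}}.
\end{equation}
Thus $[g][h]=[gh]$ for $h\in H$, so every left $R$-module is an $H$-global $G$-partial representation. Conversely, such a representation satisfies \eqref{eq:relations}. The morphisms agree, so the two categories are isomorphic.

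\begin{definition}
Put
\[
\Pp\coloneqq\{A\subseteq G\mid 1\in A,\ AH=A\},\qquad \Gamma=\Gamma_H(G)\coloneqq\{(A,x)\mid A\in\Pp,\ x\in A^{-1}\}.
\]
For $A\in\Pp$ we have $xA\in\Pp$ if and only if $x\in A^{-1}$. We regard $(A,x)$ as an arrow from $A$ to $xA$. This makes $\Gamma$ a groupoid, in which two objects are connected exactly when they are left translates of each other. The \emph{groupoid algebra} $\C\Gamma$ has basis $\Gamma$, unit $\sum_{A\in\Pp}(A,1)$ and product
\[
(B,g)(A,x)=\begin{cases}(A,gx)&\text{if }B=xA,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

\subsection{A spanning set}

\begin{lemma}\label{lem:span}
The $e_a$ are commuting idempotents, and $e_a$ depends only on $aH$. If $e_A\coloneqq\prod_{a\in A}e_a$, then the elements $[x]e_A$ with $(A,x)\in\Gamma$ span $R$.
\end{lemma}

\begin{proof}
Two applications of \eqref{eq:relations} give
\[
e_ae_b=[a]\,e_{a^{-1}b}\,[a^{-1}]=e_be_a.
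\]
If $aH=bH$, the middle term is $e_a$, so $e_ae_b=e_a$, and by symmetry $e_ae_b=e_b$. This proves the first sentence. The span in question contains $1=[1]e_H$. It is a left ideal, because for $(A,x)\in\Gamma$ the two identities \eqref{eq:product} give
\[
[g][x]e_A=[gx]e_A=[gx]e_{A\cup(gx)^{-1}H}.\qedhere
\]
\end{proof}

\section{Truncated translations}\label{sec:truncated}

In this section we attach an $R$-module to each $A\in\Pp$, and we show that the sum of these modules is the regular one.

\subsection{The construction}

For $A\in\Pp$, let $L_A\subseteq\C[G]$ be the subspace with basis $A^{-1}$. It contains the vector $1$.

\begin{lemma}\label{lem:action}
There is an algebra homomorphism $\lambda_A\colon R\to\End(L_A)$ such that, for $g\in G$ and $x\in A^{-1}$,
\begin{equation}\label{eq:action}
\lambda_A([g])(x)=\begin{cases}gx&\text{if }gx\in A^{-1},\\ 0&\text{otherwise.}\end{cases}
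\end{equation}
Moreover, for $r\in R$, $x\in A^{-1}$ and $v\in L_{xA}$,
\begin{equation}\label{eq:translate}
\lambda_A(r)(vx)=\lambda_{xA}(r)(v)\,x.
\end{equation}
\end{lemma}

\begin{proof}
Let the generators act by \eqref{eq:action}. Then $e_a$ fixes $x$ if $a^{-1}x\in A^{-1}$, and kills it otherwise. So $[1]$ and, since $HA^{-1}=A^{-1}$, all the $e_h$ act as the identity. Each of the words $[g]e_a$, $[ga][a^{-1}]$ and $e_{ga}[g]$ sends $x$ to $gx$ if both $a^{-1}x$ and $gx$ lie in $A^{-1}$, and to $0$ otherwise. Hence \eqref{eq:relations} holds.

Right multiplication by $x$ carries $(xA)^{-1}$ onto $A^{-1}$ and commutes with left multiplications. This gives \eqref{eq:translate} for $r=[g]$, hence for all $r$.
\end{proof}

\subsection{Evaluation at the identity}

We identify the vector space $\C\Gamma$ with $\bigoplus_{A\in\Pp}L_A$, the arrow $(A,x)$ being the basis vector $x$ of the summand $L_A$.

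\begin{proposition}\label{prop:key}
The linear map
\[
\mu\colon R\to\C\Gamma,\qquad \mu(r)\coloneqq\big(\lambda_B(r)(1)\big)_{B\in\Pp},
\]
is bijective.
\end{proposition}

\begin{proof}
By \eqref{eq:action},
\begin{equation}\label{eq:test}
\lambda_B(e_a)(1)=\begin{cases}1&\text{if }a\in B,\\0&\text{otherwise.}\end{cases}
\end{equation}
Therefore, for $(A,x)\in\Gamma$,
\begin{equation}\label{eq:triangular}
\mu([x]e_A)=\sum_{B\in\Pp,\ B\supseteq A}(B,x).
\end{equation}
If $\Gamma$ is listed by increasing $|A|$, the matrix of these vectors is unitriangular, so they form a basis of $\C\Gamma$. Thus $\mu$ takes the spanning family of Lemma~\ref{lem:span} to a basis. That family is then a basis too, and $\mu$ is bijective.
\end{proof}

\section{Representation theory}\label{sec:main}

In this section we obtain the main theorem of \cite{DHSV20} by reading Proposition~\ref{prop:key} in two ways.

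\subsection{The groupoid algebra}

\begin{theorem}[{\cite[Theorem 3.9 and Corollary 3.10]{DHSV20}}]\label{thm:groupoid}
The map $\mu\colon\C^H_{par}G\to\C\Gamma_H(G)$ is an isomorphism of algebras, with
\[
\mu([g])=\sum_{A\ni g^{-1}}(A,g),\qquad \mu^{-1}(A,g)=[g]P_A,\quad\text{where } P_A\coloneqq\prod_{a\in A}e_a\prod_{a\in G\setminus A}(1-e_a).
\]
Consequently, the category of $H$-global $G$-partial representations is isomorphic to that of left $\C\Gamma_H(G)$-modules.
\end{theorem}

\begin{proof}
Only the component of $\mu(r)$ in $L_{xA}$ contributes to the product $\mu(r)\cdot(A,x)$. This product is therefore the vector $\lambda_{xA}(r)(1)\,x$ of $L_A$, which equals $\lambda_A(r)(x)$ by \eqref{eq:translate}. So left multiplication by $\mu(r)$ acts on each $L_A$ as $\lambda_A(r)$, and
\[
\mu(r)\mu(s)=\big(\lambda_A(r)\lambda_A(s)(1)\big)_{A\in\Pp}=\mu(rs).
\]
By Proposition~\ref{prop:key}, $\mu$ is an isomorphism. The formula for $\mu([g])$ is \eqref{eq:action} with $x=1$. By \eqref{eq:test}, $\lambda_B(P_A)$ fixes $1$ if $B=A$ and kills it otherwise, so $\mu([g]P_A)=(A,g)$ for $(A,g)\in\Gamma$. The last assertion follows from Section~\ref{sec:defs}.
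\end{proof}

\subsection{The matrix decomposition and the irreducibles}

\begin{notation}
Let $\Tt\subseteq\Pp$ be any set containing exactly one object from each connected component of $\Gamma$. For $A\in\Pp$ put
\[
K_A\coloneqq\{k\in G\mid kA=A\},\qquad m_A\coloneqq|A|/|K_A|.
\]
Then $A^{-1}$ is a union of $m_A$ left cosets of $K_A$, one of which is $K_A$. So $L_A$ is a free right $\C[K_A]$-module of rank $m_A$, and each $\lambda_A(r)$ is $K_A$-linear, by \eqref{eq:translate} with $x\in K_A$. For a representation $W$ of $K_A$ we thus have an $R$-module
\[
\Ind_AW\coloneqq L_A\otimes_{\C[K_A]}W
\]
of dimension $m_A\dim W$. We write $\Irr(K)$ for a complete set of inequivalent irreducible representations of a finite group $K$.
\end{notation}

\begin{remark}
The summand $L_A$ is the left ideal $\C\Gamma\cdot(A,1)$, on which $\mu(r)$ acts as $\lambda_A(r)$. Hence $\Ind_AW$ is the module so denoted in \cite[\S3.3]{DHSV20}.
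\end{remark}

\begin{theorem}[{\cite[Theorems 3.15 and 3.19]{DHSV20}}]\label{thm:matrix}\leavevmode
\begin{enumerate}[(a)]
\item The maps $\lambda_A$ give an isomorphism of algebras
\[
\C^H_{par}G\;\xrightarrow{\ \sim\ }\;\prod_{A\in\Tt}\End_{K_A}(L_A)\;\cong\;\prod_{A\in\Tt}M_{m_A}(\C[K_A]),
\]
and $m_A$ is the number of objects in the component of $A$.
\item The actions on the modules $\Ind_AW$ give an isomorphism of algebras
\[
\C^H_{par}G\;\xrightarrow{\ \sim\ }\;\prod_{A\in\Tt}\ \prod_{W\in\Irr(K_A)}\End(\Ind_AW).
\]
In particular, $\C^H_{par}G\cong\C\Gamma_H(G)$ is semisimple. The $\Ind_AW$, for $A\in\Tt$ and $W\in\Irr(K_A)$, are irreducible and pairwise inequivalent, and every irreducible $H$-global $G$-partial representation is isomorphic to one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $A\in\Tt$ write $A^{-1}=\coprod_{i=1}^{m_A}x_iK_A$. The $x_i$ form a basis of $L_A$ over $\C[K_A]$, which identifies $\End_{K_A}(L_A)$ with $M_{m_A}(\C[K_A])$. Since $xA=yA$ if and only if $xK_A=yK_A$, the sets $x_iA$ list the objects in the component of $A$ without repetition.

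To give a tuple $(T_A)_{A\in\Tt}$ with $T_A\in\End_{K_A}(L_A)$ is to choose freely the columns $T_A(x_i)\in L_A$, or equivalently the vectors $T_A(x_i)x_i^{-1}\in L_{x_iA}$. This is one vector of $L_B$ for each $B\in\Pp$, that is, an element of $\C\Gamma$. For $T_A=\lambda_A(r)$ this element is $\mu(r)$, because
\[
\lambda_A(r)(x_i)\,x_i^{-1}=\lambda_{x_iA}(r)(1)
\]
by \eqref{eq:translate}. So the homomorphism $(\lambda_A)_{A\in\Tt}$ is bijective, by Proposition~\ref{prop:key}.

(b) For a finite group $K$, the natural map $\C[K]\to\prod_{W\in\Irr(K)}\End(W)$ is an isomorphism \cite[\S6.2]{Ser77}. Taking $m\times m$ matrices gives $M_m(\C[K])\cong\prod_W\End(W^m)$. The basis $(x_i)$ identifies $\Ind_AW$ with $W^{m_A}$, on which $r$ acts through the matrix of $\lambda_A(r)$. So the stated isomorphism follows from (a). Finally, a finite product $\prod_j\End(V_j)$ of full matrix algebras is semisimple, and its irreducible modules are the $V_j$, each occurring once.
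\end{proof}

This completes the proof of the main theorem.

\subsection{Restriction and globalization of irreducibles}

The description of $\Ind_AW$ through $L_A\subseteq\C[G]$ also gives \cite[Theorems 4.2 and 4.4]{DHSV20} directly. Here the arguments are essentially the original ones.

Given an $R$-module $V$, consider the representations $U$ of $G$ equipped with linear maps $\varphi\colon V\to U$ and $\tau\colon U\to V$ such that, for all $g\in G$,
\begin{equation}\label{eq:dilation}
\tau(g\varphi(v))=[g]v\quad(v\in V),\qquad g\varphi(v)=\varphi([g]v)\quad(v\in e_{g^{-1}}V).
\end{equation}
Such a triple is the \emph{globalization} of $V$ if, for every such triple $(U',\varphi',\tau')$, there is a unique $G$-homomorphism $\psi\colon U\to U'$ with $\psi\varphi=\varphi'$ and $\tau'\psi=\tau$.

\begin{corollary}
Let $A\in\Pp$, $K=K_A$ and $W\in\Irr(K)$.
\begin{enumerate}[(a)]
\item If $A^{-1}=\coprod_{s\in S}HsK$, then $\Res^G_H\Ind_AW\cong\bigoplus_{s\in S}\Ind_{H\cap sKs^{-1}}^H(s\otimes W)$.
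\item The globalization of $\Ind_AW$ is $\C[G]\otimes_{\C[K]}W$, with $\varphi$ and $\tau$ induced by the inclusion $L_A\to\C[G]$ and the coordinate projection $\C[G]\to L_A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The group $H$ permutes the summands $x_i\otimes W$ of $\Ind_AW$ as it permutes the cosets $x_iK$. The orbits are represented by the $sK$, whose stabilizers are $H\cap sKs^{-1}$.

(b) Conditions \eqref{eq:dilation} follow from \eqref{eq:action}. Given $(U',\varphi',\tau')$, we get from \eqref{eq:test} and \eqref{eq:dilation} that $x\varphi'(1\otimes w)=\varphi'(x\otimes w)$ for all $x\in A^{-1}$. The case $x\in K$ shows that the only candidate, $\psi(g\otimes w)\coloneqq g\varphi'(1\otimes w)$, is well defined. The general case shows that $\psi\varphi=\varphi'$. Lastly, $\tau'\psi(g\otimes w)=[g](1\otimes w)=\tau(g\otimes w)$.
\end{proof}

\section{An application: $\Sym_{n-1}\subset\Sym_n$}\label{sec:Sn}

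In this section we recover the main example of \cite[\S6.1]{DHSV20}. Let $G=\Sym_n$ and let $H=\Sym_{n-1}$ be the stabilizer of the letter $1$. The members of $\Pp$ are the sets
\[
A_I=\{\sigma\in\Sym_n\mid\sigma(1)\in I\},\qquad 1\in I\subseteq\{1,\dots,n\},
\]
and left translation of $A_I$ corresponds to the usual action on $I$. So we may take for $\Tt$ the sets $A_I$ with $I=\{1,\dots,k\}$ and $1\le k\le n$. Such a set has stabilizer $\Sym_k\times\Sym_{n-k}$, and it has $\binom{n-1}{k-1}$ translates in $\Pp$. Theorem~\ref{thm:matrix} gives
\[
\C^{\Sym_{n-1}}_{par}\Sym_n\cong\prod_{k=1}^nM_{\binom{n-1}{k-1}}\big(\C[\Sym_k\times\Sym_{n-k}]\big).
\]
The irreducibles are indexed by the pairs of partitions $\alpha\vdash k$, $\beta\vdash n-k$ with $1\le k\le n$. Their dimensions are $\binom{n-1}{k-1}f^\alpha f^\beta$, where $f^\alpha$ counts the standard Young tableaux of shape $\alpha$.

\section{Comments}\label{sec:comments}

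The semigroup description of $R$ is a by-product of the proof. The $[x]e_A$ with $(A,x)\in\Gamma$ form a basis of $R$, by the proof of Proposition~\ref{prop:key}, and \eqref{eq:relations} and \eqref{eq:product} give
\[
[g]e_B\cdot[x]e_A=[gx]\,e_{x^{-1}B\cup A}.
\]
This is the multiplication of the semigroup $S_H(G)$ of \cite[\S5]{DHSV20}, so $R\cong\C S_H(G)$.

\medskip

Before Theorem~\ref{thm:matrix}(b) we neither divide by a scalar nor compare dimensions. Hence Theorems~\ref{thm:groupoid} and~\ref{thm:matrix}(a) hold, with the same proofs, over any commutative ring. They also hold for infinite $G$, provided that $[G:H]$ is finite. In that case the products defining $e_A$ and $P_A$ are taken over coset representatives, and $m_A$ is the number of cosets of $K_A$ in $A^{-1}$. Since $\Pp$ is still finite, so is $m_A$, and \eqref{eq:triangular} is a finite unitriangular system for each fixed $x$.

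\end{document}
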